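\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L^1}}
\newcommand{\CC}[1]{\mathbf{C^{#1}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\OO}{\mathcal{O}(1)\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Well Posedness of\\
Hyperbolic Balance Laws with a Non Local Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Colombo and Guerra on
hyperbolic systems with a non local source, using only the textbook
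theory of the homogeneous system. Splitting schemes are stable because
they preserve certain closed sets of pairs of functions. They converge
because the errors made in refining a partition add up to a telescoping
sum. One estimate on a single jump gives both the commutation estimate
and the dependence on the flux.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35L65.

\medskip
\noindent\textit{Key words and phrases:} Balance Laws, Non Local
Sources, Operator Splitting.
\end{abstract}

\section{Introduction}

Colombo and Guerra proved in~\cite{CG1} that the system
\begin{equation}\label{eq:BL}
  \partial_t u+\partial_x f(u)=G(u),
\end{equation}
where $G$ is an operator on $\LL$, is well posed for short times and for
data of small total variation. Their solutions are limits of a
fractional step scheme, a method used for balance laws
in~\cite{DH,AG}. The scheme alternates Euler steps for the source with
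the Standard Riemann Semigroup (SRS) $S$ of
\begin{equation}\label{eq:CL}
  \partial_t u+\partial_x f(u)=0.
\end{equation}

In~\cite{CG1}, the stability of the scheme is obtained by projecting $G$
on piecewise constant functions and adapting the proof
of~\cite[Theorem~4.2]{AG}. Convergence comes from the commutation
estimate~\cite[Remark~4.1]{AG}, through three inductions and an argument
on two time scales. The dependence on $f$ is taken from~\cite{BC}. The
same authors later found a more conceptual route,
see~\cite[\S~3.1]{CG4} and~\cite{CG3}. It combines the commutation
estimate of~\cite{AG} with two further tools: a lower semicontinuous
extension~\cite{CG2} of the stability functional of~\cite{BLY,LY}, and a
generation theorem for flows in metric spaces~\cite{CG4}.

The proof below needs none of these auxiliary results. It relies only on
facts about~\eqref{eq:CL} from the book~\cite{B}, which are listed in
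\S~\ref{sub:conv} and also underlie the earlier proofs. Set
\begin{equation}\label{eq:E}
  E_hu=S_hu+h\,G(u).
\end{equation}
As in~\cite{CG4}, the aim is to show that products of these maps are
uniformly Lipschitz and that $E_kE_h$ is close to $E_{h+k}$. The
argument has three steps.
\begin{enumerate}[\it i)]
\item We take the $\LL$ closure of the set of pairs of step functions on
  which the Glimm functional and the stability functional are below
  given levels. This set is invariant under $S$, and a translation
  raises the levels only slightly. Hence $G$ is never approximated and
  no functional is extended.
\item A jump that nearly satisfies the Rankine--Hugoniot and Lax
  conditions nearly solves its Riemann problem. These conditions are
  stable under translations of the states and under perturbations of
  $Df$. The estimates needed from~\cite{AG} and~\cite{BC} thus follow
  together.
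\item Cutting a step $h+k$ in two changes the result by $\OO hk$ and
  lowers the sum of the squares of the steps by exactly $2hk$. This
  gives at once convergence, the semigroup law and the tangent vector.
\end{enumerate}

Let $\Omega\subseteq\R^n$ be an open neighborhood of $0$. We write
$\norm{\cdot}$ for the norm of $\LL=\LL(\R;\R^n)$, take functions of
bounded variation right continuous, and set
$\U_\delta=\{u\in\LL(\R;\Omega)\colon \tv(u)\le\delta\}$. The hypotheses
are those of~\cite{CG1}.
\begin{description}
\item[(F)] $f\in\CC4(\Omega;\R^n)$, the matrix $Df$ has real eigenvalues
  $\lambda_1<\dots<\lambda_n$, and every characteristic field is
  genuinely nonlinear or linearly degenerate.
\item[(G)] There are positive $\delta_o,L_1,L_2,L_3$ such that
  $G\colon\U_{\delta_o}\to\LL$ satisfies
  \[
    \norm{G(u)-G(v)}\le L_1\norm{u-v},\qquad
    \tv\bigl(G(u)\bigr)\le L_2\,\tv(u)+L_3 .
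  \]
\end{description}

Solutions are characterized by two local comparisons. Fix $\hat\lambda$
larger than the moduli of all characteristic speeds. Given $v$ of small
total variation and $\xi\in\R$, let $U^\sharp_{(v,\xi)}$ be the Lax
solution of~\eqref{eq:CL} with datum $v(\xi-)$ for $x<\xi$ and $v(\xi+)$
for $x>\xi$. Let $U^\flat_{(v,\xi)}$ solve the linear problem
\[
  \partial_tU+Df\bigl(v(\xi)\bigr)\,\partial_xU=G(v),\qquad U(0)=v .
\]
For a curve $\theta\mapsto z(\theta)\in\LL$ with $z(0)=v$ and a finite
positive Borel measure $\mu$, consider the conditions
\begin{align}
  \lim_{\theta\to0+}\frac1\theta
  \int_{\xi-\theta\hat\lambda}^{\xi+\theta\hat\lambda}
  \bigl|z(\theta)-U^\sharp_{(v,\xi)}(\theta)\bigr|\,dx&=0,
  \label{eq:sharp}\\
  \limsup_{\theta\to0+}\frac1\theta
  \int_{a+\theta\hat\lambda}^{b-\theta\hat\lambda}
  \bigl|z(\theta)-U^\flat_{(v,\xi)}(\theta)\bigr|\,dx
  &\le\mu\bigl(\left]a,b\right[\bigr)^2 .
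  \label{eq:flat}
\end{align}
They are required for all $\xi\in\R$ and all
$-\infty\le a<\xi<b\le+\infty$.

\begin{theorem}[Colombo and Guerra~\cite{CG1}]\label{thm:main}
  Assume \textbf{(F)} and \textbf{(G)}. There are positive
  $T,\tilde\delta,\mathcal L,C$ and, for $t\in[0,T]$, closed sets
  $\D_t\subset\LL$ and maps $F_t\colon\D_{T-t}\to\D_T$ such that:
  \begin{enumerate}[(1)]
  \item $\U_{\tilde\delta}\subseteq\D_t\subseteq\D_s\subseteq
    \U_{\delta_o}$ for $0\le t\le s\le T$.
  \item $F_0$ is the identity. If $t+s\le T$, then
    $F_s\D_t\subseteq\D_{t+s}$, and $F_tF_s=F_{t+s}$ on $\D_{T-t-s}$.
  \item If $u\in\D_{\bar t}$, then $t\mapsto F_tu$ is a weak entropy
    solution of~\eqref{eq:BL} on $[0,T-\bar t\,]$.
  \item If $u\in\D_{T-t}$, then
    $\norm{F_tu-S_tu-t\,G(u)}\le\mathcal L\,(1+\norm u)\,t^2$.
  \item If $u,v\in\D_{T-t}$ and $0\le s\le t$, then
    \[
      \norm{F_tu-F_tv}\le\mathcal L\norm{u-v},\qquad
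      \norm{F_tu-F_su}\le\mathcal L\,(1+\norm u)\,(t-s).
    \]
  \item If $u\in\D_{\bar t}$, $0\le\tau<T-\bar t$ and $v=F_\tau u$, then
    $z(\theta)=F_\theta v$ satisfies~\eqref{eq:sharp}
    and~\eqref{eq:flat} with $\mu=C\,\tv(v;\cdot)$.
  \item Let $w\colon[0,T-\bar t\,]\to\LL$ be Lipschitz, with
    $w(\tau)\in\D_{\bar t+\tau}$. Suppose that for a.e.~$\tau$ the curve
    $z(\theta)=w(\tau+\theta)$ satisfies~\eqref{eq:sharp}
    and~\eqref{eq:flat} with some finite measure $\mu_\tau$. Then
    $w(t)=F_tw(0)$ for all $t$.
  \item Let $(f_1,G_1)$ and $(f_2,G_2)$ satisfy \textbf{(F)} and
    \textbf{(G)}. Their processes $F^1,F^2$ can be constructed with the
    same $T$ and with $\D^2_t\subseteq\D^1_t$ for all $t$. Whenever this
    is done, for $u\in\D^2_0$ and $t\in[0,T]$,
    \[
      \norm{F^1_tu-F^2_tu}\le\mathcal L\,t\left(
      \norm{Df_1-Df_2}_{\CC0(\Omega)}
      +\norm{G_1-G_2}_{\CC0(\U_{\delta_o};\LL)}\right),
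    \]
    where $\mathcal L$ depends only on $f_1$ and $G_1$.
  \end{enumerate}
\end{theorem}

Three points of wording differ from~\cite{CG1}. There, the hypothesis
of~(7) is printed with $F_\theta w(\tau)$ in place of $w(\tau+\theta)$.
In that form every curve would satisfy it, so we state the intended
condition, that of~\cite[Theorem~9.2]{B}. In~(6) we take
$\tau<T-\bar t$ so that $F_\theta v$ is defined; the endpoint is covered
by first running the construction with a larger $T$. In~(8) we make the
domains explicit, and include the case of equal domains treated
in~\cite{CG1}.

Several ideas below are borrowed. The effect of a source step on the two
functionals was computed in~\cite{AG,CG1,CG3}. The closed sets
in~\textit{i)} are essentially sublevel sets of the relaxed functional
of~\cite{CG2}, where it is also noted that the integrand of the
stability functional stays Lipschitz across changes of sign.
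Step~\textit{iii)} is an elementary case of a sewing argument, as used
for Young integrals and rough flows, see~\cite{BL}. The deduction
of~(3) and~(6) from~(4) follows~\cite{CG1}, and the covering argument
for~(7) is that of~\cite[\S~9.2]{B}.

Section~\ref{sec:ext} records two by-products of the method. All proofs
are in Section~\ref{sec:tech}.

\section{Applications and Extensions}\label{sec:ext}

For the applications of Theorem~\ref{thm:main} to radiating gases and to
Rosenau's model, see~\cite[\S~2]{CG1}.

\subsection{Splitting with Variable Steps}

A \emph{partition} of $t$ is a list $\pi=(h_1,\dots,h_N)$ of positive
numbers with sum $t$. Put
\[
  E^\pi=E_{h_N}\circ\dots\circ E_{h_1},\qquad
  [\pi]=h_1^2+\dots+h_N^2 .
\]
The construction of $F$ yields, for every partition of $t$ and every
$u\in\D_{T-t}$,
\begin{equation}\label{eq:rate}
  \norm{F_tu-E^\pi u}\le\mathcal L\,(1+\norm u)\,[\pi].
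\end{equation}
Since $[\pi]\le t\max_jh_j$, this recovers the first order rate given by
the abstract theory of~\cite{CG4}.

\subsection{The Non Autonomous Case}

Sources that are Lipschitz in time are treated in~\cite{CG1} by adding
an equation. For the present construction, measurability in time is
enough.

\begin{proposition}\label{prop:time}
  Assume \textbf{(F)}. Let the maps $G(t,\cdot)$, $t\ge0$, satisfy
  \textbf{(G)} with the same constants. Let $t\mapsto G(t,u)\in\LL$ be
  measurable for each $u$, and bounded for $u=0$. Then there are $T$ and
  $\D_t$ as in~(1), and uniformly Lipschitz maps
  $F_{a,b}\colon\D_a\to\D_b$, such that for $0\le a\le c\le b\le T$ one
  has $F_{c,b}F_{a,c}=F_{a,b}$ and
  \[
    \norm{F_{a,b}u-S_{b-a}u-\int_a^bG(s,u)\,ds}
    \le\mathcal L\,(1+\norm u)\,(b-a)^2 .
  \]
\end{proposition}

The proof is at the end of \S~\ref{sub:split}.

\section{Technical Proofs}\label{sec:tech}

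The symbol $\mathcal O(1)$ denotes a quantity bounded in terms of $f$
and, from \S~\ref{sub:split} on, also of $G$. All states lie in a closed
ball $B\subset\Omega$ centered at $0$, whose small radius $r\le1$
depends only on $f$. A \emph{step function} is a piecewise constant
$\LL$ function with finitely many jumps. Every $\omega\in\LL$ satisfies
$\sup|\omega|\le\tv(\omega)$ and is an $\LL$ limit of step functions
with total variation at most $\tv(\omega)$.

\subsection{Convective Part}\label{sub:conv}

For $a,b\in B$, let $\sigma(a,b)\in\R^n$ be the vector of the sizes of
the waves in the Lax solution of the Riemann problem $(a,b)$. Let
$q(a,b)\in\R^n$ be the analogous vector when $a$ is joined to $b$ along
Hugoniot curves only. Both maps are $\CC{1,1}$, vanish for $a=b$, and
have modulus comparable to $|b-a|$, see~\cite[Chapter~5]{B}.

Let $u,v$ be step functions with total variation at most $r$. Put
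$\sigma_{x,i}=\sigma_{x,i}(u)=\sigma_i(u(x-),u(x+))$, and let $s^+,s^-$
denote the positive and negative parts of a number $s$. The Glimm
functional is $\Upsilon=V+C_0Q$, where
$V(u)=\sum_{x,i}|\sigma_{x,i}|$ and
\begin{equation}\label{eq:Q}
  Q(u)=\sum_{x<y}\Bigl(\sum_{i>j}|\sigma_{x,i}\sigma_{y,j}|
  +\sum_{i\text{ gen.\ nonlinear}}
  \bigl(|\sigma_{x,i}\sigma_{y,i}|-\sigma_{x,i}^+\sigma_{y,i}^+\bigr)
  \Bigr).
\end{equation}
With $q=q(u(x),v(x))$, the stability functional is
\begin{equation}\label{eq:Phi}
  \begin{aligned}
    \Phi(u,v)&=\sum_{i=1}^n\int_\R
    \bigl(q_i^+\,W_{i,+}+q_i^-\,W_{i,-}\bigr)\,dx,\\
    W_{i,\pm}(x)&=1+\kappa_1A_{i,\pm}(x)+\kappa_2\bigl(Q(u)+Q(v)\bigr).
  \end{aligned}
\end{equation}
Here $A_{i,\pm}(x)$ is the sum of $|\sigma_{y,j}|$ over the waves of $u$
and of $v$ with $y<x$, $j>i$ or with $y>x$, $j<i$. If the $i$-th field
is genuinely nonlinear, $A_{i,-}$ also counts the $i$-waves of $u$ to
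the left of $x$ and those of $v$ to its right, and $A_{i,+}$ does the
same with $u$ and $v$ exchanged. The constants $C_0,\kappa_1,\kappa_2$
and the parametrization of the wave curves are those of~\cite{B}. The
weights are bounded, so for some $K\ge1$
\begin{equation}\label{eq:equiv}
  \tfrac1K\tv(u)\le\Upsilon(u)\le K\,\tv(u),\qquad
  \tfrac1K\norm{u-v}\le\Phi(u,v)\le K\norm{u-v}.
\end{equation}
For $0<\delta\le r$, let $\Db_\delta$ be the $\LL$ closure of the set of
step functions with $\Upsilon<\delta$. Then
\begin{equation}\label{eq:incl}
  \U_{\delta/(2K)}\subseteq\Db_\delta\subseteq\U_{K\delta}.
\end{equation}

We use the following facts from~\cite{B}. They hold for all
$\delta\le\delta_*$, where $\delta_*>0$ depends only on $f$. We take
$\delta_*$ so small that $\tv(u)+\delta_*\le r$ on $\Db_{\delta_*}$.

\begin{description}
\item[(S1)] \emph{The semigroup} \cite[Chapters~7--9]{B}. $S$ is a
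  semigroup on $\Db_\delta$ with
  $\norm{S_tu-S_sv}\le L\,(\norm{u-v}+|t-s|)$. Its orbits are weak
  entropy solutions of~\eqref{eq:CL}. For a step function $u$ and small
  $t$, $S_tu$ is obtained by gluing the Lax solutions at the jumps of
  $u$.

\item[(S2)] \emph{Front tracking} \cite[Chapter~7 and Theorem~8.1]{B}.
  Every step function $u$ with $\Upsilon(u)<\delta_*$ is the initial
  value of $\eps$-approximate solutions $u^\eps$, with
  $u^\eps(t)\to S_tu$ in $\LL$ as $\eps\to0$. They are Lipschitz in $t$
  and have finitely many straight fronts and interactions. The non
  physical fronts have bounded speed and total strength at most $\eps$.
  Any other front is a Lax shock, a contact discontinuity, or a jump of
  size at most $\eps$ along a rarefaction curve. Its speed is within
  $\eps$ of the Rankine--Hugoniot speed or, in the last case, of the
  characteristic speed of its right state.

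\item[(S3)] \emph{The functionals} \cite[Chapter~7 and Theorem~8.2]{B}.
  Except at interaction times,
  \begin{align*}
    \Upsilon\bigl(u^\eps(t)\bigr)&\le\Upsilon(u)+\OO\eps,\\
    \Phi\bigl(u^\eps(t),v^\eps(t)\bigr)&\le
    \bigl(1+\OO\eps\bigr)\bigl(\Phi(u,v)+\OO\eps\,t\bigr).
  \end{align*}
  In~\cite{B}, $V$, $Q$ and the weights are computed from the fronts.
  They differ from ours only through the non physical fronts, hence by
  $\OO\eps$, and they agree with ours at $t=0+$. The inequalities above
  allow for this difference.

\item[(S4)] \emph{The error formula} \cite[Theorem~2.9]{B}. If
  $w\colon[0,t]\to\Db_\delta$ is Lipschitz,
  \[
    \norm{w(t)-S_tw(0)}\le L\int_0^t\liminf_{h\to0+}
    \frac{\norm{w(\tau+h)-S_hw(\tau)}}{h}\,d\tau .
  \]

\item[(S5)] \emph{Local estimates} \cite[Theorem~9.2]{B}. When $G=0$ and
  $v\in\Db_\delta$, the curve $z(\theta)=S_\theta v$
  satisfies~\eqref{eq:sharp} and~\eqref{eq:flat} with
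  $\mu=C\,\tv(v;\cdot)$, where $C$ depends only on $f$. The bound
  in~\eqref{eq:flat} holds for each $\theta<(b-a)/(2\hat\lambda)$, so
  unbounded intervals are covered by monotone convergence.
\end{description}

We now estimate the error made by moving a single jump at a given speed.
Let $U(x/t)$ be the Lax solution of the Riemann problem $(a,b)$. For
$\lambda\in\R$ define
\[
  m(a,b,\lambda)=\int_\R|\xi-\lambda|\;|dU|(\xi).
\]
By Fubini's theorem,
$\int_{-\infty}^\lambda|U-a|\,d\xi+\int_\lambda^{+\infty}|U-b|\,d\xi
\le m(a,b,\lambda)$. Thus at time $h$ the $\LL$ distance between the Lax
solution and the jump $(a,b)$ moving with speed $\lambda$ is at most
$h\,m(a,b,\lambda)$. Since $\tv(U)=\OO|b-a|$, we always have
\begin{equation}\label{eq:trivial}
  m(a,b,\lambda)\le\OO(1+|\lambda|)\,|b-a| .
\end{equation}

\begin{lemma}\label{lem:jump}
  Let $r$ be small enough, $a,b\in B$ and $\alpha\ge0$. Suppose that for
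  some $k$
  \begin{equation}\label{eq:RH}
    |f(b)-f(a)-\lambda(b-a)|\le\alpha\,|b-a|,\qquad
    \lambda_k(b)-\alpha\le\lambda\le\lambda_k(a)+\alpha .
  \end{equation}
  Then $m(a,b,\lambda)\le\OO\alpha\,|b-a|$.
\end{lemma}

\begin{proof}
  The constants in this proof do not depend on $r$. Choose $c>0$ so that
  the numbers $\lambda_i(0)$ are at least $3c$ apart. By~\eqref{eq:RH},
  $|\lambda-\lambda_k(0)|\le\alpha+\OO r$. If $\alpha\ge c$, the claim
  follows from~\eqref{eq:trivial}. So let $\alpha<c$. For small $r$, the
  speeds of the waves of $U$ of the families $i\ne k$ are then at
  distance at least $c$ from $\lambda$. Hence these waves have total
  variation at most $m/c$, where $m=m(a,b,\lambda)$.

  Let $p_i$ be the integral of $(\xi-\lambda)\,|dU|$ over the $i$-th
  wave. On that wave, $dU/|dU|$ is within $\OO r$ of a fixed unit $i$-th
  eigenvector $e_i$ of $Df(0)$. The equation for $U$ reads
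  $df(U)=\xi\,dU$, so
  \[
    f(b)-f(a)-\lambda(b-a)=\int_\R(\xi-\lambda)\,dU
    =\sum_ip_i\,e_i+\OO r\,m .
  \]
  As the $e_i$ form a basis,
  $\sum_i|p_i|\le\OO(\alpha\,|b-a|+r\,m)$.

  A wave on which $\xi-\lambda$ does not change sign contributes exactly
  $|p_i|$ to $m$. The only other possibility is a $k$-rarefaction whose
  fan contains $\lambda$. Its end states are within $m/c$ of $a$ and
  $b$, so the width of the fan is at most
  $\lambda_k(b)-\lambda_k(a)+\OO m\le2\alpha+\OO m$. It therefore
  contributes at most $\OO(\alpha+m)\,|b-a|$. Since $|b-a|\le2r$, in all
  cases
  \[
    m\le\OO\bigl(\alpha\,|b-a|+r\,m\bigr).
  \]
  For small $r$ the last term is absorbed in the left hand side.
\end{proof}

\subsection{Source Part}

The source enters the scheme only through translations
$u\mapsto u+\omega$. We study them for an arbitrary $\omega$, with no
reference to $G$.

For $\delta\le\delta_*$ and $\rho>0$, let $\PP(\delta,\rho)$ be the
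closure in $\LL\times\LL$ of the set of pairs $(u,v)$ of step functions
with
\begin{equation}\label{eq:pairs}
  \Upsilon(u)<\delta,\qquad\Upsilon(v)<\delta,\qquad\Phi(u,v)<\rho .
\end{equation}
Then $\PP(\delta,\rho)\subseteq\Db_\delta\times\Db_\delta$ and,
by~\eqref{eq:equiv}, for $u,v\in\Db_\delta$
\begin{equation}\label{eq:Pnorm}
  K\norm{u-v}<\rho\ \Longrightarrow\ (u,v)\in\PP(\delta,\rho)
  \ \Longrightarrow\ \norm{u-v}\le K\rho .
\end{equation}

\begin{lemma}\label{lem:pairs}
  If $K$ is large enough, depending only on $f$, then for all
  $(u,v)\in\PP(\delta,\rho)$:
  \begin{enumerate}[(a)]
  \item $(S_tu,S_tv)\in\PP(\delta,\rho)$ for all $t\ge0$;
  \item if $\omega,\omega'\in\LL$ have total variation at most $\nu$ and
    $\delta+K\nu\le\delta_*$, then
    \[
      (u+\omega,\,v+\omega')\in
      \PP\bigl(\delta+K\nu,\ (1+K\nu)\rho+K\norm{\omega-\omega'}\bigr).
    \]
  \end{enumerate}
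  In particular, $\Db_\delta+\omega\subseteq\Db_{\delta+K\nu}$.
\end{lemma}

\begin{proof}
  The target sets are closed and the maps are continuous. We may
  therefore assume that $u,v$ are step functions
  satisfying~\eqref{eq:pairs}.

  (a) By (S3), for small $\eps$ the pair $(u^\eps(s),v^\eps(s))$
  satisfies~\eqref{eq:pairs} for all but finitely many $s\in[0,t+1]$.
  Let $s\to t$ and then $\eps\to0$.

  (b) Let $H$ be either $\sigma$ or $q$. Write $H(a,b)=J(a,b)\,(b-a)$,
  where the matrix $J(a,b)=\int_0^1D_2H(a,a+s(b-a))\,ds$ is bounded and
  Lipschitz. Then
  \begin{equation}\label{eq:H}
    |H(a+c,b+d)-H(a,b)|\le\OO\bigl(|d-c|+(|c|+|d|)\,|b-a|\bigr).
  \end{equation}
  Suppose first that $\omega,\omega'$ are step functions.
  Apply~\eqref{eq:H} with $H=\sigma$ to the left and right limits at
  each point, and sum:
  \[
    \sum_{x,i}|\sigma_{x,i}(u+\omega)-\sigma_{x,i}(u)|
    \le\OO\bigl(\nu+\nu\,\tv(u)\bigr)=\OO\nu .
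  \]
  The same holds for $v$ and $\omega'$. By their definitions, $V$, $Q$
  and $W_{i,\pm}(x)$ are Lipschitz functions of the wave sizes on
  bounded sets of $\ell^1$, uniformly in $x$. So each of them changes by
  $\OO\nu$. Next, \eqref{eq:H} with $H=q$ gives
  \[
    \norm{q(u+\omega,v+\omega')-q(u,v)}
    \le\OO\bigl(\norm{\omega-\omega'}+\nu\norm{u-v}\bigr).
  \]
  The maps $s\mapsto s^\pm$ are Lipschitz and the weights are bounded.
  Hence, by~\eqref{eq:Phi} and~\eqref{eq:equiv}, for $K$ large
  \begin{gather*}
    \Upsilon(u+\omega)\le\Upsilon(u)+K\nu,\qquad
    \Upsilon(v+\omega')\le\Upsilon(v)+K\nu,\\
    \Phi(u+\omega,v+\omega')\le(1+K\nu)\,\Phi(u,v)
    +K\norm{\omega-\omega'} .
  \end{gather*}
  For general $\omega,\omega'$, apply these bounds to approximating step
  functions of total variation at most $\nu$. Since $\Phi(u,v)<\rho$,
  the translated pairs eventually lie in the required closed set.
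\end{proof}

The next lemma gives the commutation estimate of~\cite{AG} when
$\tilde f=f$, and the flux estimate of~\cite{BC} when $\omega=0$, in the
forms we need.

\begin{lemma}\label{lem:comm}
  Let $\tilde f$ satisfy \textbf{(F)}. Let $\tilde S$ be its SRS on a
  domain $\tilde\D$ as in (S1), and assume
  $\tilde\D\subseteq\Db_\delta$. Let $\omega\in\LL$ with
  $\delta+K\,\tv(\omega)\le\delta_*$. Then, for $u\in\tilde\D$ and
  $t\ge0$,
  \[
    \bigl\|S_t(u+\omega)-\tilde S_tu-\omega\bigr\|\le\OO\beta\,t,
    \qquad
    \beta=\tv(\omega)+\bigl\|Df-D\tilde f\bigr\|_{\CC0(\Omega)},
  \]
  where $\mathcal O(1)$ depends only on $f$.
\end{lemma}

\begin{proof}
  By continuity, we may assume that $u$ is one of the step functions
  whose closure defines $\tilde\D$. Let $u^\eps$ be its front tracking
  approximations for the flux $\tilde f$. By (S3), they stay in
  $\tilde\D$ for small $\eps$. Choose step functions
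  $\omega^\eps\to\omega$ with $\tv(\omega^\eps)\le\tv(\omega)$, shifted
  slightly so that none of their jumps lies on a stationary front of
  $u^\eps$. By Lemma~\ref{lem:pairs},
  $w(\tau)=u^\eps(\tau)+\omega^\eps$ is a Lipschitz curve in
  $\Db_{\delta_*}$.

  For all but finitely many $\tau$, each jump of $w(\tau)$ comes either
  from one jump of $\omega^\eps$ or from one front of $u^\eps$. For such
  $\tau$ and small $h$, (S1) shows that
  $h^{-1}\norm{w(\tau+h)-S_hw(\tau)}$ is at most the sum of the
  quantities $m$ over these jumps, each taken with its own speed. Below,
  $\tilde C$ denotes constants that may also depend on $\tilde f$.

  By~\eqref{eq:trivial}, the jumps of $\omega^\eps$ contribute
  $\OO\tv(\omega)$, and the non physical fronts at most $\tilde C\eps$.

  Consider a physical $k$-front of $u^\eps$, with states $a,b$ and speed
  $\lambda$. By (S2), it satisfies~\eqref{eq:RH} for the flux $\tilde f$
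  with $\alpha=\tilde C\eps$. The corresponding states of $w$ are $a+c$
  and $b+c$, with $|c|\le\tv(\omega)$. For $y$ on the segment $[a,b]$,
  \[
    |Df(y+c)-D\tilde f(y)|\le\OO\beta,\qquad
    |\lambda_k(y+c)-\tilde\lambda_k(y)|\le\OO\beta .
  \]
  The second bound follows from the first: for small $\beta$ because
  simple eigenvalues are locally Lipschitz functions of the matrix, and
  otherwise because eigenvalues are bounded by the norm. Integrating the
  first bound along the segment, we find that $(a+c,b+c,\lambda)$
  satisfies~\eqref{eq:RH} for the flux $f$ with
  $\alpha=\OO\beta+\tilde C\eps$. By Lemma~\ref{lem:jump}, and since
  $\tv(u^\eps(\tau))\le1$, the physical fronts contribute at most
  $\OO\beta+\tilde C\eps$ in total.

  Now (S4) gives $\norm{w(t)-S_tw(0)}\le(\OO\beta+\tilde C\eps)\,t$. Let
  $\eps\to0$.
\end{proof}

\subsection{Operator Splitting}\label{sub:split}

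Put $M=L_2\delta_o+L_3$, so that $\tv(G(u))\le M$ on $\U_{\delta_o}$.
Choose any positive $\delta$ and $T$ with
$\delta+KMT\le\min\{\delta_*,\delta_o/K\}$, and define
\[
  \D_t=\Db_{\delta+KMt}\qquad\text{for }t\in[0,T].
\]
By~\eqref{eq:incl}, assertion~(1) holds with $\tilde\delta=\delta/(2K)$.
By Lemma~\ref{lem:pairs}, the map~\eqref{eq:E} satisfies
$E_h\D_t\subseteq\D_{t+h}$ for $t+h\le T$.

\begin{lemma}\label{lem:scheme}
  Let $t\le T$ and $u,v\in\D_{T-t}$. For every partition $\pi$ of $t$,
  and all $h,k\ge0$ with $h+k\le t$,
  \begin{align}
    \norm{E^\pi u-E^\pi v}&\le\OO\norm{u-v},\label{eq:stab}\\
    \norm{E^\pi u-u}&\le\OO(1+\norm u)\,t,\label{eq:time}\\
    \norm{E_kE_hu-E_{h+k}u}&\le\OO(1+\norm u)\,hk .\label{eq:cut}
  \end{align}
\end{lemma}

\begin{proof}
  By~\eqref{eq:Pnorm}, the values of $G$ on a pair in
  $\PP(\delta+KMs,\rho)$ differ by at most $L_1K\rho$. So, for
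  $s+h\le T$, Lemma~\ref{lem:pairs} with $\nu=Mh$ shows that
  $E_h\times E_h$ maps
  \[
    \PP\bigl(\delta+KMs,\ \rho\bigr)\quad\text{into}\quad
    \PP\bigl(\delta+KM(s+h),\ e^{\gamma h}\rho\bigr),
    \qquad\gamma=KM+K^2L_1 .
  \]
  Iterate this, starting from any $\rho>K\norm{u-v}$.
  By~\eqref{eq:Pnorm} we get~\eqref{eq:stab} with constant
  $K^2e^{\gamma T}$.

  Next, $\norm{E_hu-u}\le h\,(L+\norm{G(0)}+L_1\norm u)$. Thus a step of
  length $h$ multiplies $1+\norm u$ by at most $1+\OO h$. Summing the
  increments gives~\eqref{eq:time}.

  Finally, with $\omega=h\,G(u)$,
  \begin{equation}\label{eq:identity}
    E_kE_hu-E_{h+k}u=\bigl(S_k(S_hu+\omega)-S_kS_hu-\omega\bigr)
    +k\,\bigl(G(E_hu)-G(u)\bigr).
  \end{equation}
  The first term has norm $\OO Mhk$, by Lemma~\ref{lem:comm} with
  $\tilde f=f$. The second has norm at most $kL_1\norm{E_hu-u}$. This
  proves~\eqref{eq:cut}.
\end{proof}

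\begin{proof}[Construction of $F$ and proof of (2), (4), (5)]
  Let $u\in\D_{T-t}$ and let $\pi$ be a partition of $t$. Let $\pi'$ be
  obtained from $\pi$ by cutting one step $h+k$ into the two steps
  $h,k$. Then $[\pi]-[\pi']=2hk$. Apply~\eqref{eq:time} to the steps
  before the cut, \eqref{eq:cut} at the cut, and~\eqref{eq:stab} to the
  steps after it. This gives
  \begin{equation}\label{eq:tele}
    \bigl\|E^{\pi'}u-E^\pi u\bigr\|
    \le\OO(1+\norm u)\,\bigl([\pi]-[\pi']\bigr).
  \end{equation}
  Under successive cuts the right hand side telescopes.
  Hence~\eqref{eq:tele} holds, with the same constant, for every
  refinement $\pi'$ of $\pi$. Any two partitions $\pi_1,\pi_2$ of $t$
  have a common refinement, so
  \[
    \norm{E^{\pi_1}u-E^{\pi_2}u}
    \le\OO(1+\norm u)\,\bigl([\pi_1]+[\pi_2]\bigr).
  \]
  We may therefore define $F_0u=u$ and
  \[
    F_tu=\lim_{[\pi]\to0}E^\pi u .
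  \]
  Letting $[\pi']\to0$ in~\eqref{eq:tele} gives~\eqref{eq:rate}. The
  partition with a single step gives~(4).

  The domains are closed, so $F_s\D_t\subseteq\D_{t+s}$. Let $\pi_1$ and
  $\pi_2$ be partitions of $s$ and of $t$, with $[\pi_1],[\pi_2]\to0$.
  For $u\in\D_{T-t-s}$, the product $E^{\pi_2}E^{\pi_1}u$ tends to
  $F_{t+s}u$ by definition, and to $F_tF_su$ by~\eqref{eq:stab}. This
  proves~(2).

  The first estimate in~(5) is the limit of~\eqref{eq:stab}. It implies
  $\norm{F_sF_{t-s}u-F_su}\le\OO\norm{F_{t-s}u-u}$, so the second
  estimate follows from~\eqref{eq:time}.
\end{proof}

\begin{proof}[Proof of (3)]
  Let $\eta$ be a convex $\CC1$ entropy with flux $\psi$. Let
  $\varphi\ge0$ be a $\CC1$ function with compact support in
  $\left]0,T-\bar t\,\right[\times\R$. By~(5), the function
  $I(t)=\int\eta(F_tu)\,\varphi(t)\,dx$ is Lipschitz. Fix $t$ and put
  $v=F_tu$. By~(4), and since $S_hv\to v$ in $\LL$ as $h\to0+$,
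  \[
    I(t+h)=\int\eta(S_hv)\,\varphi(t+h)\,dx
    +h\int D\eta(v)\,G(v)\,\varphi(t)\,dx+o(h).
  \]
  The entropy inequality for $s\mapsto S_sv$ on $[0,h]$ bounds the first
  integral from above by
  $I(t)+h\int(\eta(v)\,\partial_t\varphi+\psi(v)\,\partial_x\varphi)\,dx
  +o(h)$. So, for a.e.~$t$,
  \[
    I'(t)\le\int\bigl(\eta(F_tu)\,\partial_t\varphi
    +\psi(F_tu)\,\partial_x\varphi
    +D\eta(F_tu)\,G(F_tu)\,\varphi\bigr)\,dx .
  \]
  Since $\int I'\,dt=0$, integrating in $t$ gives the entropy inequality
  for~\eqref{eq:BL}. The pairs $(\eta,\psi)=\pm(u_i,f_i)$ give the weak
  formulation.
\end{proof}

The remaining assertions use a version of (S4) for $F$, whose proof is
the usual one.

\begin{lemma}\label{lem:error}
  Let $\bar t+t\le T$ and let $w\colon[0,t]\to\LL$ be Lipschitz, with
  $w(\tau)\in\D_{\bar t+\tau}$. Suppose that, for a.e.~$\tau$,
  $\norm{w(\tau+h)-E_hw(\tau)}\le\alpha h+o(h)$ as $h\to0+$. Then
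  $\norm{w(t)-F_tw(0)}\le\mathcal L\,\alpha\,t$.
\end{lemma}

\begin{proof}
  Let $g(\tau)=\norm{F_{t-\tau}w(\tau)-F_tw(0)}$. By~(2) and~(5),
  \[
    |g(\tau+h)-g(\tau)|\le\mathcal L\norm{w(\tau+h)-F_hw(\tau)} .
  \]
  Hence $g$ is Lipschitz by~(5), and $g'\le\mathcal L\alpha$ a.e.\
  by~(4). As $g(0)=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of (8)]
  Fix $\delta$ for the first system. Then choose $T$, and $\delta$ for
  the second system, so small that $\D^2_T\subseteq\D^1_0$. This is
  possible by~\eqref{eq:incl}, and gives nested domains.

  Whenever the domains are nested, the curve $w(\tau)=F^2_\tau u$
  satisfies $w(\tau)\in\D^1_\tau$. By~(4) for the second system,
  \[
    \norm{w(\tau+h)-E^1_hw(\tau)}\le
    \norm{S^2_hw(\tau)-S^1_hw(\tau)}
    +h\norm{G_1-G_2}_{\CC0}+o(h).
  \]
  Lemma~\ref{lem:comm} with $f=f_1$, $\tilde f=f_2$ and $\omega=0$
  bounds the first term by $\OO h\norm{Df_1-Df_2}_{\CC0}$. Apply
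  Lemma~\ref{lem:error} to $F^1$ and enlarge $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:time}]
  On a step $[a,b]$ use the map $E_{a,b}u=S_{b-a}u+\int_a^bG(s,u)\,ds$.
  The integral has total variation at most $M(b-a)$, because the set
  $\{\tv\le M\}$ is closed and convex in $\LL$. It is Lipschitz in $u$
  with constant $L_1(b-a)$, and its norm is $\OO(1+\norm u)(b-a)$. When
  $[a,b]$ is cut at $c$, identity~\eqref{eq:identity} holds with
  $\omega=\int_a^cG(s,u)\,ds$ and with last term
  $\int_c^b\bigl(G(s,E_{a,c}u)-G(s,u)\bigr)\,ds$. Nothing else about the
  source was used in Lemma~\ref{lem:scheme} or in the construction of
  $F$, so both apply to partitions of $[a,b]$.
\end{proof}

\subsection{Integral Characterization}

The two integral conditions are equivalent to tangency to the curve
$\theta\mapsto E_\theta v$.

\begin{lemma}\label{lem:char}
  Let $z$ be a curve in $\LL$ with $z(0)=v\in\D_T$. If
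  \begin{equation}\label{eq:tangent}
    \norm{z(\theta)-E_\theta v}=o(\theta)\qquad\text{as }\theta\to0+,
  \end{equation}
  then $z$ satisfies~\eqref{eq:sharp} and~\eqref{eq:flat} with
  $\mu=C\,\tv(v;\cdot)$. Conversely, \eqref{eq:sharp}
  and~\eqref{eq:flat}, with any finite measure $\mu$,
  imply~\eqref{eq:tangent}.
\end{lemma}

\begin{proof}
  Both conditions are insensitive to errors $o(\theta)$ in $\LL$. For
  the first claim we may thus take $z(\theta)=S_\theta v+\theta\,G(v)$.
  Then~\eqref{eq:sharp} follows from (S5), because the integral of
  $|G(v)|$ over $[\xi-\theta\hat\lambda,\xi+\theta\hat\lambda]$ tends to
  $0$. Let $\mathcal T$ be the group that solves
  $\partial_tU+Df(v(\xi))\,\partial_xU=0$. It translates each
  characteristic component, so it is strongly continuous on $\LL$, and
  \[
    U^\flat_{(v,\xi)}(\theta)
    =\mathcal T_\theta v+\int_0^\theta\mathcal T_s\,G(v)\,ds
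    =\mathcal T_\theta v+\theta\,G(v)+o(\theta).
  \]
  Hence $z(\theta)-U^\flat_{(v,\xi)}(\theta)
  =S_\theta v-\mathcal T_\theta v+o(\theta)$, and~\eqref{eq:flat} also
  follows from (S5).

  For the converse, put $\mu'=\mu+C\,\tv(v;\cdot)$ and fix $\eps>0$.
  Choose points $-\infty=x_0<x_1<\dots<x_{N+1}=+\infty$ such that each
  interval $I_j=\left]x_j,x_{j+1}\right[$ has $\mu'(I_j)\le\eps$, and
  pick $\xi_j\in I_j$. On
  $[x_j-\theta\hat\lambda,x_j+\theta\hat\lambda]$, $1\le j\le N$,
  compare both $z(\theta)$ and $E_\theta v$ with $U^\sharp_{(v,x_j)}$.
  On the rest of $I_j$, compare both with $U^\flat_{(v,\xi_j)}$. By the
  hypothesis and the first claim,
  \[
    \limsup_{\theta\to0+}\frac{\norm{z(\theta)-E_\theta v}}{\theta}
    \le\sum_{j=0}^N\mu'(I_j)^2\le\eps\,\mu'(\R).
  \]
  Since $\eps$ is arbitrary, \eqref{eq:tangent} holds.
\end{proof}

\begin{proof}[Proof of (6) and (7)]
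  By~(4), the curve $z(\theta)=F_\theta v$ satisfies~\eqref{eq:tangent},
  so Lemma~\ref{lem:char} gives~(6). If $w$ is as in~(7), the converse
  part of that lemma gives $\norm{w(\tau+h)-E_hw(\tau)}=o(h)$ for
  a.e.~$\tau$. Lemma~\ref{lem:error} with $\alpha=0$ then yields
  $w(t)=F_tw(0)$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
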